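\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{fact}[lemma]{Fact}

\newcommand{\memb}{\mathsf{memb}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\Lft}{\mathsf{left}}
\newcommand{\Rgt}{\mathsf{right}}
\newcommand{\Tp}{\mathsf{top}}
\newcommand{\Bt}{\mathsf{bottom}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}

\title{Minimum-Membership Geometric Set Cover, Simplified}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \textit{minimum-membership geometric set cover} (MMGSC) problem asks for a subfamily of given geometric objects that covers a point set while keeping the largest number of chosen objects through any one point small.
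Bandyapadhyay, Lochet, Saurabh and Xue [SoCG'23] proved two main theorems on this problem.
We give simpler proofs of both, in the same generality.
\begin{itemize}
    \item For unit squares, there is a polynomial-time constant approximation.
    We round the natural LP by a greedy sweep, whose analysis rests on a comparison of three squares.
    The membership obtained is at most $8 \cdot \opt + 32$; the best earlier bound known to us is $16 \cdot \opt + 36$.
    \item For halfplanes, there is a polynomial-time approximation scheme (PTAS).
    The original scheme needs one algorithm for small optima and another for large optima.
    We show that the first algorithm handles all cases if it records only an evenly spaced sample of the solution.
\end{itemize}
\end{abstract}

\section{Introduction}
In geometric set cover, a set $S$ of points has to be covered by objects taken from a given family $\cR$.
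The usual objective is the number of objects taken.
When the objects are ranges of transmitters that interfere with each other, however, what matters is how many of the chosen objects reach the same point.
For a family $\cZ$ and a point $p$, write $\cZ(p) = \{Z \in \cZ : p \in Z\}$, and for a point set $P$, call $\memb(P,\cZ) = \max_{p \in P} |\cZ(p)|$ the \textit{membership} of $P$.
Minimizing $\memb(S,\cZ)$ over all covers $\cZ \subseteq \cR$ of $S$ is the \textit{minimum-membership geometric set cover} (MMGSC) problem.

This objective is due to Kuhn et al.~\cite{KRWWZ}, who obtained a logarithmic approximation for arbitrary set systems.
For unit squares, Erlebach and van Leeuwen~\cite{EvL} proved that ratios below $2$ are NP-hard to achieve, and gave a $5$-approximation whose running time is polynomial when the optimum is bounded.
Bandyapadhyay, Lochet, Saurabh and Xue~\cite{BLSX} obtained a constant ratio without this restriction, as well as a PTAS for halfplanes.
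Both results hold in the following setting, which they introduced.

\begin{definition}[generalized MMGSC]
An instance is a triple $(S,S',\cR)$ of two finite point sets and a finite family of objects.
A solution is a subfamily $\cZ \subseteq \cR$ that covers $S$, and its cost is $\memb(S',\cZ)$.
The least cost of a solution is denoted by $\opt$, and $n = |S|+|S'|+|\cR|$.
\end{definition}

We first reprove the result for unit squares, with a better constant.

\begin{restatable}{theorem}{thmsquares} \label{thm-square}
For generalized MMGSC with axis-parallel unit squares, a solution of cost at most $\min\{8 \cdot \opt + 32,\ 40 \cdot \opt\}$ can be computed in polynomial time.
\end{restatable}

We know of two earlier proofs of a constant ratio.
The one in~\cite{BLSX} gives $144 \cdot \opt + 72$.
It restricts to a grid cell, uses an LP to distribute the points among the four corners, shows by induction that covering by quadrants has no integrality gap, and applies an exchange argument to a minimum-size cover made of undominated squares.
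The one by Govindarajan and Sarkar~\cite{GS} gives $16 \cdot \opt + 36$.
It uses the LP to reduce to squares that meet a common line, treats that case by local search, and analyzes the outcome by classifying the cliques that can remain.

We keep the reduction to a line from~\cite{GS}.
We also keep the principle behind both proofs, which is to bound the membership of a point $p$ by finding points of $S$ that can only be covered by squares containing $p$.
The simplification is that no optimized cover is needed to find such points.
In \textit{any} set of points on one side of the line, no two of which share a square, all but four of the points that share a square with $p$ are of this kind (Lemma~\ref{lem-three}).
A greedy sweep produces such a set together with a cover.

Next we reprove the result for halfplanes, with the same form of running time.

\begin{restatable}{theorem}{thmhalfplanes} \label{thm-half}
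For generalized MMGSC with halfplanes and any $\varepsilon \in (0,1]$, a solution of cost at most $(1+\varepsilon) \cdot \opt$ can be computed in $n^{O(1/\varepsilon)}$ time.
\end{restatable}

The only earlier proof we know is that of~\cite{BLSX}, which combines two algorithms.
The first is exact and takes $n^{O(\opt)}$ time: it traces the boundary of the uncovered polygon while remembering the last $\opt+1$ edges.
The second has additive error $2$, and relies on an algorithm for minimum-size halfplane cover, a local search, and a case analysis of normal directions.
We take the polygons and the graph search from the first algorithm, but remember only about one edge in every $\varepsilon \cdot \opt/3$.
Thinning a solution in this way is a familiar device in approximation schemes.
Here it costs one counting argument (Lemma~\ref{lem-marks}) and makes the whole second algorithm unnecessary.

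Apart from elementary plane geometry, our proofs use only Helly's theorem and the fact that linear programs can be solved in polynomial time.
Squares and halfplanes are closed, and no general position is required.
We assume throughout that a solution exists and that $\opt \geq 1$; if $\opt = 0$, then the objects that avoid $S'$ form an optimal solution.

\paragraph{Other related work.}
Splitting a covering problem according to an LP solution is an older technique, used for example by Gaur, Ibaraki and Krishnamurti~\cite{GIK} for rectangle stabbing.
Our sweep is essentially the unit-cost form of the primal-dual algorithm of Chakrabarty, Grant and K\"onemann~\cite{CGK} for priority line cover; what we add is its membership guarantee.
Biedl, Biniaz and Lubiw~\cite{BBL} and Durocher, Keil and Mondal~\cite{DKM} studied the \textit{minimum-ply} variant, where membership is measured over the whole plane.
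This is the case in which $S'$ meets every face of the arrangement of $\cR$, so both theorems apply to it.
A separate near-linear-time algorithm for minimum ply appears in~\cite{BLSX}; its proof is already short and we do not revisit it.

\paragraph{Organization.}
Section~\ref{sec-square} proves Theorem~\ref{thm-square} and Section~\ref{sec-half} proves Theorem~\ref{thm-half}; they can be read independently.
Section~\ref{sec-conclusion} lists some remaining questions.

\section{A constant approximation for unit squares} \label{sec-square}
Fix an instance $(S,S',\cQ)$ in which $\cQ$ consists of axis-parallel unit squares.
A point $p$ has coordinates $x(p)$ and $y(p)$.
A square $Q$ has \textit{$x$-range} $[\Lft(Q),\Rgt(Q)]$ and \textit{$y$-range} $[\Bt(Q),\Tp(Q)]$.

\subsection{Splitting the instance using LP} \label{sec-LP}
Give each square $Q \in \cQ$ a variable $w_Q \geq 0$, write $w(\cR) = \sum_{Q \in \cR} w_Q$ for $\cR \subseteq \cQ$, and solve
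\begin{equation*}
    \min \ \lambda \qquad \text{s.t.} \qquad
    w(\cQ(q)) \geq 1 \ \ (q \in S), \qquad
    w(\cQ(p)) \leq \lambda \ \ (p \in S').
\end{equation*}
From now on $(w,\lambda)$ is an optimal solution.
The indicator vector of an optimal cover is feasible with value $\opt$, so $\lambda \leq \opt$.

For $j \in \mathbb{Z}$, let $\cQ_j = \{Q \in \cQ : \lceil \Bt(Q) \rceil = j\}$.
These classes partition $\cQ$, and all squares of $\cQ_j$ meet the line $y = j$.
The squares containing a point $p$ come from at most two classes, namely those with $j \in \{\lceil y(p) \rceil - 1, \lceil y(p) \rceil\}$.
Hence for each $q \in S$ we can choose an index $j$ with $w(\cQ_j(q)) \geq \frac12$.
Put $q$ in $S_j^+$ if $y(q) \geq j$, and in $S_j^-$ otherwise.
We cover each of $S_j^+$ and $S_j^-$ separately, using only squares of $\cQ_j$.

\subsection{The one-line case} \label{sec-line}
After a translation and possibly a reflection, each subproblem has the following form.
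All squares of a family $\cR$ meet the $x$-axis, all points of a set $P$ lie on or above it, and $w(\cR(q)) \geq \frac12$ for every $q \in P$.
As every square reaches down to the axis, for $q \in P$ and $Q \in \cR$ we have
\begin{equation} \label{eq-contain}
    q \in Q \quad \Longleftrightarrow \quad x(q) \text{ is in the $x$-range of } Q \ \text{ and } \ y(q) \leq \Tp(Q).
\end{equation}
Two points are \textit{neighbors} if some square of $\cR$ contains both.
A set $W \subseteq P$ is \textit{independent} if no two distinct points of $W$ are neighbors, that is, if the families $\cR(q)$ for $q \in W$ are pairwise disjoint.

\begin{lemma} \label{lem-three}
Let $W \subseteq P$ be independent and let $p \in \mathbb{R}^2$.
Then all but at most four of the neighbors $q \in W$ of $p$ satisfy $\cR(q) \subseteq \cR(p)$.
\end{lemma}
\begin{proof}
Let $q_1,\dots,q_m$ be the neighbors of $p$ in $W$ with $x$-coordinate at most $x(p)$, from left to right.
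By symmetry, it is enough to show that every $B \in \cR(q_i)$ with $1 < i < m$ contains $p$.
Choose $A \in \cR$ containing $q_1$ and $p$, and $C \in \cR$ containing $q_m$ and $p$.
Independence gives $q_i \notin A$, $q_1 \notin B$ and $q_m \notin B$.
We apply~\eqref{eq-contain} to these three in turn.
\begin{enumerate}[1.]
    \item The $x$-range of $A$ contains $x(q_1)$ and $x(p)$, hence $x(q_i)$.
    So $\Tp(A) < y(q_i) \leq \Tp(B)$.
    In particular, $y(p) < \Tp(B)$ and $y(q_1) < \Tp(B)$.
    \item Thus $x(q_1)$ is outside the $x$-range of $B$, and it is to the left because $x(q_1) \leq x(q_i)$.
    So $\Lft(A) < \Lft(B)$, and equal widths give $x(p) \leq \Rgt(A) < \Rgt(B)$.
    The $x$-range of $B$ therefore contains $[x(q_i),x(p)]$.
    \item This interval contains $x(q_m)$.
    So $\Tp(B) < y(q_m) \leq \Tp(C)$, and equal heights give $\Bt(B) < \Bt(C) \leq y(p)$.
\end{enumerate}
By step~2, $x(p)$ is in the $x$-range of $B$, and by steps~1 and~3, $y(p)$ is in its $y$-range.
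\end{proof}

The algorithm starts with $W = \cZ = \emptyset$ and visits the points of $P$ from top to bottom, breaking ties arbitrarily.
If the current point $q$ is not yet covered by $\cZ$, it adds $q$ to $W$, and adds a leftmost and a rightmost square of $\cR(q)$ to $\cZ$.
At the end, $\cZ$ covers $P$.

\begin{lemma} \label{lem-sweep}
For every $p \in \mathbb{R}^2$, we have $|\cZ(p)| \leq 4\, w(\cR(p)) + 8$.
\end{lemma}
\begin{proof}
Let $q \in W$.
The $x$-ranges of the two squares added for $q$ overlap at $x(q)$, so together they contain the $x$-range of every square of $\cR(q)$.
Both squares reach up to height $y(q)$.
By~\eqref{eq-contain}, they cover every neighbor of $q$ that is visited after $q$.
Hence $W$ is independent.

The families $\cR(q)$ for $q \in W$ are thus disjoint and have weight at least $\frac12$ each, so at most $2\,w(\cR(p))$ of them are contained in $\cR(p)$.
By Lemma~\ref{lem-three}, $p$ has at most $2\,w(\cR(p)) + 4$ neighbors in $W$.
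Every square of $\cZ(p)$ was added for one of these neighbors, and each neighbor accounts for at most two squares.
\end{proof}

\subsection{Putting the pieces together}
Run the sweep on every nonempty set $S_j^+$ and $S_j^-$ with $\cR = \cQ_j$, and let $\cQ^*$ be the union of the results.
This takes polynomial time, and $\cQ^*$ covers $S$.
Only two classes $\cQ_j$ can have a square containing a given $p \in S'$, and each class is used in at most two sweeps.
Summing Lemma~\ref{lem-sweep} over these two values of $j$ gives
\begin{equation*}
    |\cQ^*(p)| \ \leq \ \sum_j 2 \big( 4\,w(\cQ_j(p)) + 8 \big) \ = \ 8\,w(\cQ(p)) + 32 \ \leq \ 8 \cdot \opt + 32.
\end{equation*}
Since $\opt \geq 1$, this is at most $40 \cdot \opt$, and the first theorem is proved.

\thmsquares*

\section{An approximation scheme for halfplanes} \label{sec-half}
Fix an instance $(S,S',\cH)$ in which $\cH$ consists of halfplanes, and let $\cZ$ be an unknown optimal solution.
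To \textit{guess} an object means to try all possibilities for it; the algorithm finally returns the cheapest solution found.
We begin by guessing $k = \opt \in \{1,\dots,n\}$.

\subsection{From covers to polygons} \label{sec-polygon}
This reformulation follows~\cite{BLSX}.
By Helly's theorem, a finite family of convex sets in the plane with empty intersection has a subfamily of size at most three with empty intersection.
So if $\cZ$ covers the plane, then at most three of its halfplanes already do, and we find an optimal solution by trying all subfamilies of size at most three.

Otherwise, $\cZ$ leaves uncovered one of the $O(n^2)$ two-dimensional faces of the arrangement of boundary lines.
Guess this face, pick a point $o$ inside it, and delete from $\cH$ the halfplanes that contain $o$.
Take a box with $S \cup S' \cup \{o\}$ in its interior, and add the four outer halfplanes of its sides to both $\cH$ and $\cZ$.
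They contain no point of $S \cup S'$ and will be dropped from the output.
The region left uncovered by $\cZ$ is now the interior of a bounded convex polygon $\varGamma^*$.

A \textit{link} is a segment $e$ on the boundary line of some halfplane $H(e) \in \cH$, such that the endpoints of $e$ are two distinct crossings of boundary lines, and the triangle spanned by $o$ and $e$ contains no point of $S \setminus e$.
There are $O(n^3)$ links, and we direct each one counterclockwise around $o$.
A point \textit{sees} $e$ if it lies in $H(e)$.
A \textit{fence} is a bounded convex polygon that has $o$ in its interior and whose edges are links.
Its \textit{cost} is the largest number of its edges seen by one point of $S'$.

The halfplanes of the edges of a fence cover everything except its interior, which contains no point of $S$ by the condition on triangles.
So every fence gives a solution of the same cost.
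Moreover, $\varGamma^*$ is a fence of cost at most $k$.
It remains to find a fence of cost at most $(1+\varepsilon)k$.
We use one standard property of convex polygons.

\begin{fact} \label{fact-visible}
The edges of a fence that are seen by a point $p$ are cyclically consecutive.
\end{fact}
\begin{proof}
Take $o$ as the origin and write $H(e) = \{z : \langle h_e,z \rangle \geq 1\}$.
The points $h_e$ are the vertices of the polar polygon, in the cyclic order of the edges.
The vertices of a convex polygon that satisfy a linear inequality, here $\langle h_e,p \rangle \geq 1$, are cyclically consecutive.
\end{proof}

\subsection{Marking every $b$-th edge} \label{sec-marks}
Set
\begin{equation*}
    b = \lfloor \varepsilon k/3 \rfloor + 1 \qquad \text{and} \qquad t = \lfloor (k+2b-2)/b \rfloor,
\end{equation*}
so that $1 \leq t \leq 3/\varepsilon + 2$.

\begin{definition}
A nonempty set of marked edges of a fence is a \textbf{good marking} if
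\begin{enumerate}[(i)]
    \item every run of $b$ consecutive edges contains a marked edge, and
    \item no point of $S'$ sees $t+1$ distinct marked edges that are consecutive in the cyclic order of the marked edges.
\end{enumerate}
\end{definition}

\begin{lemma} \label{lem-marks}
A fence of cost at most $k$ has a good marking that includes any one prescribed edge.
Conversely, a fence with a good marking has cost at most $(1+\varepsilon)k$.
\end{lemma}
\begin{proof}
For the first claim, number the edges $0,1,2,\dots$ in cyclic order, starting at the prescribed edge, and mark the multiples of $b$.
Then (i) holds.
By Fact~\ref{fact-visible}, the numbers of the edges seen by a point of $S'$ form two intervals, possibly empty, of sizes $k_1$ and $k_2$ with $k_1 + k_2 \leq k$.
They contain at most $\lceil k_1/b \rceil + \lceil k_2/b \rceil \leq (k+2b-2)/b$ multiples of $b$, hence at most $t$.
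So (ii) holds.

For the converse, suppose that a point of $S'$ sees at least $(t+1)b$ edges.
These are consecutive by Fact~\ref{fact-visible}, so by (i) they include $t+1$ consecutive marked edges, which (ii) forbids.
The cost is therefore at most $(t+1)b - 1 \leq k + 3(b-1) \leq (1+\varepsilon)k$.
\end{proof}

Fix a ray from $o$ that passes through no endpoint of a link.
Exactly one edge of each fence crosses this ray; call it the \textit{first} edge.

\begin{lemma} \label{lem-search}
If some fence has a good marking that includes its first edge, then such a fence can be found in $n^{O(t)}$ time.
\end{lemma}
\begin{proof}
Guess the first edge $e_0$ and discard all other links that cross the ray.
Write $e \to f$ if the link $f$ starts where the link $e$ ends and makes a strict left turn from it.
The edges of a fence through $e_0$ form a closed walk $e_0 \to \cdots \to e_0$ with no inner occurrence of $e_0$.
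Conversely, any such walk moves counterclockwise around $o$ and crosses the ray once.
It therefore bounds a simple polygon around $o$, which is convex because all turns are left turns, and so is a fence.

Write $e \leadsto f$ if there is a walk from $e$ to $f$ with at least one and at most $b$ steps and no inner occurrence of $e_0$.
Breadth-first search computes this relation, together with such walks, in polynomial time.
Call a sequence
\begin{equation*}
    e_0 = c_0 \leadsto c_1 \leadsto \cdots \leadsto c_r = e_0, \qquad r \geq 1, \qquad c_1,\dots,c_{r-1} \neq e_0,
\end{equation*}
\textit{valid} if either $r \leq t$, or there is no $i$ for which one point of $S'$ sees all of $c_i,\dots,c_{i+t}$ (indices modulo $r$).
The marked edges of a good marking that includes $e_0$ form a valid sequence.
Conversely, concatenating the walks of a valid sequence gives a fence on which the $c_i$ are a good marking.
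So we only have to find a valid sequence.

Those with $r \leq t$ can be enumerated in $n^{O(t)}$ time.
For the others, build a directed graph whose vertices are the tuples $(d_0,\dots,d_t)$ of links such that $d_0 \leadsto \cdots \leadsto d_t$ and no point of $S'$ sees all of them.
Its arcs join all pairs of vertices of the form $(d_0,\dots,d_t)$, $(d_1,\dots,d_{t+1})$, in this order.
The tuples $(c_i,\dots,c_{i+t})$ of a valid sequence with $r > t$ form a cycle on which exactly one vertex begins with $e_0$.
Conversely, the first entries along any such cycle form a valid sequence.
To find such a cycle, guess its vertex beginning with $e_0$, delete the other vertices beginning with $e_0$, and search for a cycle through the guessed vertex.
The graph has size $n^{O(t)}$, which gives the time bound.
\end{proof}

\subsection{Putting the pieces together}
There are $n^{O(1)}$ guesses for $k$ and $o$.
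For each of them we run the algorithm of Lemma~\ref{lem-search}, in $n^{O(t)} = n^{O(1/\varepsilon)}$ time, and any fence it returns gives a cover of $S$.
For the correct guess, the first part of Lemma~\ref{lem-marks} applies to $\varGamma^*$, so a fence with a good marking is returned.
By the second part, its cost is at most $(1+\varepsilon) \cdot \opt$.
This proves the second theorem.

\thmhalfplanes*

\section{Conclusion} \label{sec-conclusion}
Both main theorems of~\cite{BLSX} can be proved without minimum-size covers or local search.
For unit squares a greedy sweep rounds the LP, and for halfplanes a single graph search handles every value of the optimum.

Two questions raised in~\cite{BLSX} are not answered by these arguments.
One is whether MMGSC with unit disks or similarly sized squares has a constant approximation; Lemma~\ref{lem-three} uses the equal widths and heights of the squares.
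The other is whether MMGSC with halfplanes is NP-hard.
It would also be interesting to know whether the LP in Section~\ref{sec-square} can be replaced by a simple combinatorial rule, since the algorithm consults it only to choose between two lines for each point.

\end{document}
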